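\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SymGrp}{S}
\DeclareMathOperator{\AltGrp}{A}

\title[Exponential graph growth]{A short proof of a theorem of Mitrovi\'c and
Verret on exponential graph growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L$ be a finite transitive permutation group. It has exponential graph
growth if it is the local action of vertex-transitive groups on arbitrarily
large connected graphs, with vertex-stabilisers of order exponential in the
number of vertices. Mitrovi\'c and Verret proved that this is the case whenever
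a nonidentity element of $L$ is supported inside a nontrivial block. We give a
short proof from first principles, in which the graph is defined by one formula
and the group by one local condition. In a separate final section, we adapt this
proof and establish the characterisation of exponential graph growth that they
conjectured.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, groups and graphs are finite, graphs are simple, and permutations act
on the right. For a graph $\Gamma$, we write $V\Gamma$ for its vertex set and
$\Gamma(v)$ for the set of neighbours of a vertex $v$. If $G\leq\Aut(\Gamma)$,
then $G_v^{\Gamma(v)}$ is the permutation group that the stabiliser $G_v$ induces
on $\Gamma(v)$. We call $(\Gamma,G)$ a \emph{locally-$L$ pair} when $\Gamma$ is
connected, $G$ is transitive on $V\Gamma$, and the \emph{local action}
$G_v^{\Gamma(v)}$ is permutation isomorphic to $L$.

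By a classical theorem of Tutte \cite{Tutte47,Tutte59}, if $L$ is transitive of
degree $3$, then vertex-stabilisers in locally-$L$ pairs have order at most $48$.
Groups $L$ admitting a constant bound of this kind are called
\emph{graph-restrictive}; see \cite{PSVrestrictive} for a survey. For the
remaining groups, Poto\v{c}nik, Spiga and Verret \cite{PSVorder} asked how fast
$|G_v|$ can grow with $|V\Gamma|$. We are concerned with the fastest possible
rate.

\begin{defn}[\cite{PSVorder,MV}]
A permutation group $L$ has \emph{exponential graph growth} if, for some $c>1$,
there are locally-$L$ pairs $(\Gamma,G)$ with $|V\Gamma|$ arbitrarily large and
$|G_v|\geq c^{|V\Gamma|}$ for one (equivalently, every) vertex $v$.
\end{defn}

Our main purpose is to give a simple proof of the following result, in which
$L_{(S)}$ is the subgroup of $L$ fixing every point of $S$.

\begin{thm}[Mitrovi\'c and Verret {\cite[Theorem 1.2]{MV}}]\label{Main}
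Suppose that $B$ is a nontrivial block of a transitive permutation group $L$ on
$\Omega$, and that $L_{(\Omega\setminus B)}\neq1$. Then $L$ has exponential graph
growth.
\end{thm}

Theorem~\ref{Main} extends \cite[Theorem 7 and Corollary 9]{PSVorder}, and the
computations in \cite{MV} show that it covers more than $99\%$ of the transitive
groups of degree at most $47$. The only earlier proof we know of is the original
one. It embeds $L$ in a wreath product, lifts automorphisms along homological
covers, and assembles the required group from subgroups given in wreath product
coordinates. Most of its length is spent checking closure and normality and
factorising the vertex-stabiliser, in order to see that the local action is $L$
and nothing larger.

We avoid all of these steps. We label the vertices by points of $\Omega$ and take
the group of \emph{all} automorphisms that change the labels on each
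neighbourhood by an element of $L$. Its local action lies in $L$ by definition,
so its structure never has to be determined: it is enough to write down three
kinds of elements. Defining a group in this way is an idea of Burger and Mozes
\cite{BM}, who used it for trees, and our labelling is of the kind used by Smith
\cite{Smith}. The graphs are essentially those of \cite{MV}, written as explicit
voltage covers (see \cite{GT}). The sets called bubbles, and the count of
automorphisms supported on them, are also taken from \cite{MV}. No result from
any of these sources is assumed.

Since the group now needs no analysis, the graph is easy to change. Doing so
gives the ``if'' half of the next statement, which is
\cite[Conjecture 1.3]{MV}. We prove the other half as well.

\begin{thm}\label{Char}
For a transitive permutation group $L$ on $\Omega$, the following are equivalent.
\begin{enumerate}
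\item[(a)] There is a block $B\neq\Omega$ such that the kernel $N$ of $L$ on the
translates of $B$ satisfies $N_{(B)}\neq1$.
\item[(b)] $L$ has exponential graph growth.
\end{enumerate}
\end{thm}

This includes the three groups of degree $6$ treated with computer assistance by
Hujdurovi\'c, Poto\v{c}nik and Verret \cite{HPV}.

Section~\ref{Cover} defines the graph and Section~\ref{ProofMain} proves
Theorem~\ref{Main}. Section~\ref{ProofChar} proves Theorem~\ref{Char} and plays
no part in the proof of Theorem~\ref{Main}.

\section{An explicit cover of a complete bipartite graph}\label{Cover}

Let $L$ be transitive on $\Omega$, let $B\neq\Omega$ be a block, and let
$\mathcal B$ be the set of its translates. Fix $m\geq2$, and let $Q$ be the
additive group of matrices over $\ZZ_m$ with rows and columns indexed by
$\mathcal B$. For $\alpha,\beta\in\Omega$, let $e_{\alpha,\beta}\in Q$ have entry
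$1$ in position (block of $\alpha$, block of $\beta$) and $0$ elsewhere. For
$x\in Q$ and $\ell\in L$, let $x^\top$ be the transpose of $x$, and let $x^\ell$
be obtained from $x$ by moving each column $C$ to position $C^\ell$. Both
operations are automorphisms of $Q$, and
\begin{equation}\label{units}
(e_{\alpha,\beta})^\top=e_{\beta,\alpha},\qquad
(e_{\alpha,\beta})^\ell=e_{\alpha,\beta^\ell}.
\end{equation}

Let $\Sigma$ be the graph with vertex set $\{0,1\}\times\Omega\times Q$ and edges
\begin{equation}\label{edge}
(0,\alpha,x)\sim(1,\beta,x+e_{\alpha,\beta})
\qquad(\alpha,\beta\in\Omega,\ x\in Q).
\end{equation}
A vertex $u=(i,\alpha,x)$ has \emph{side} $i$ and \emph{label}
$\lambda(u)=\alpha$. A \emph{bubble} is a set $\{i\}\times C\times\{x\}$ with
$C\in\mathcal B$.

\begin{lem}\label{Sigma}
The graph $\Sigma$ has the following properties.
\begin{enumerate}
\item Each vertex has exactly one neighbour with each label, and vertices in the
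same bubble have the same neighbours.
\item Each connected component has at least $m$ vertices.
\item For $t\in Q$ and $\ell\in L$, the following maps are automorphisms:
\begin{align*}
f_t&\colon (i,\alpha,x)\mapsto(1-i,\alpha,t-x^\top),\\
g_\ell&\colon (0,\alpha,x)\mapsto(0,\alpha,x^\ell),\quad
(1,\beta,x)\mapsto(1,\beta^\ell,x^\ell).
\end{align*}
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is immediate from \eqref{edge}, because $e_{\alpha,\beta}$ depends only
on the blocks containing $\alpha$ and $\beta$.

For (2), take a vertex $(0,\alpha,x)$ of the component and a point $\beta$
outside the block of $\alpha$. Stepping in turn to the neighbours labelled
$\alpha,\beta,\beta,\alpha$ leads to $(0,\alpha,x+z)$, where
$z=e_{\alpha,\alpha}-e_{\beta,\alpha}+e_{\beta,\beta}-e_{\alpha,\beta}$. As $z$
has order $m$, repeating these steps gives $m$ distinct vertices.

For (3), both maps are bijections. By \eqref{units}, they send the edge
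\eqref{edge} to the edges
\[
(1,\alpha,t-x^\top)\sim(0,\beta,t-x^\top-e_{\beta,\alpha})
\quad\text{and}\quad
(0,\alpha,x^\ell)\sim(1,\beta^\ell,x^\ell+e_{\alpha,\beta^\ell}),
\]
respectively.
\end{proof}

\section{Proof of Theorem \ref{Main}}\label{ProofMain}

We keep the notation of Section~\ref{Cover} and proceed in two phases.

\[\textbf{Phase I: The pair $(\Gamma,G)$}\]

Say that $g\in\Aut(\Sigma)$ \emph{acts as $\ell$ around} a vertex $u$ if
\[
\lambda(w^g)=\lambda(w)^\ell\quad\text{for all }w\in\Sigma(u).
\]
Let $A$ be the set of automorphisms that act as some element of $L$ around each
vertex; the element may depend on the vertex. If $g$ acts as $\ell$ around $u$
and $g'$ acts as $\ell'$ around $u^g$, then $gg'$ acts as $\ell\ell'$ around $u$.
Hence $A$ is a group.

Fix $\omega\in B$ and put $v=(0,\omega,0)$. Let $\Gamma$ be the component of
$\Sigma$ containing $v$, and let $G$ be the group induced on $\Gamma$ by its
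setwise stabiliser in $A$.

\begin{claim}\label{Pair}
The pair $(\Gamma,G)$ is locally-$L$.
\end{claim}

\begin{proof}
Each $f_t$ preserves labels. Each $g_\ell$ acts as $\ell$ around the vertices on
side $0$ and as the identity around those on side $1$. So all these maps lie in
$A$. The image of $v$ under $f_tg_\ell$ is $(1,\omega^\ell,t^\ell)$, which ranges
over all of side $1$, and $f_t$ swaps the two sides. Thus $A$ is transitive on
$V\Sigma$. An automorphism sending $v$ into $\Gamma$ preserves $\Gamma$, so $G$
is transitive on $V\Gamma$.

Identify $\Gamma(v)$ with $\Omega$ by means of $\lambda$. Then
$G_v^{\Gamma(v)}\leq L$ by the definition of $A$. Equality holds because $g_\ell$
fixes $v$ and induces $\ell$ on $\Gamma(v)$.
\end{proof}

\[\textbf{Phase II: The order of $G_v$}\]

Let $U=\{i\}\times C\times\{x\}$ be a bubble and let
$r\in L_{(\Omega\setminus C)}$. Let $h$ be the permutation that sends
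$(i,\alpha,x)$ to $(i,\alpha^r,x)$ for $\alpha\in C$ and fixes every vertex
outside $U$.

\begin{claim}\label{Bubble}
$h\in A$.
\end{claim}

\begin{proof}
We use Lemma~\ref{Sigma}(1). The vertices of $U$ have the same neighbours, so $h$
is an automorphism. If a vertex $u$ has no neighbour in $U$, then $h$ acts as the
identity around $u$. Otherwise $U\subseteq\Sigma(u)$, so the other neighbours of
$u$ have labels outside $C$. These labels are fixed by $r$, and hence $h$ acts as
$r$ around $u$.
\end{proof}

Since $L_{(\Omega\setminus C)}$ is conjugate to $L_{(\Omega\setminus B)}$, every
bubble therefore supports a subgroup of $A$ of order
$|L_{(\Omega\setminus B)}|\geq2$. By Lemma~\ref{Sigma}(1), $V\Gamma$ is a
disjoint union of $|V\Gamma|/|B|\geq2$ bubbles. The subgroups supported on those
that do not contain $v$ generate their direct product inside $G_v$, whence
\[
|G_v|\geq|L_{(\Omega\setminus B)}|^{\frac{|V\Gamma|}{|B|}-1}
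\geq\Bigl(2^{\frac1{2|B|}}\Bigr)^{|V\Gamma|}.
\]
By Lemma~\ref{Sigma}(2) we have $|V\Gamma|\geq m$, and $m$ is arbitrary. This
proves Theorem~\ref{Main}.\qed

\section{Proof of Theorem \ref{Char}}\label{ProofChar}

In Phases I and II we assume (a) and prove (b). As in \cite{HPV}, the plan is to
find automorphisms of bounded support on arbitrarily large covers. We obtain them
from a familiar property of the affine symmetric group: it is infinite, yet every
proper subset of its Coxeter generators generates a finite group. Phase III
proves the converse.

\[\textbf{Phase I: A second choice of $Q$}\]

Let $B_1,\ldots,B_n$ be the translates of $B$, so $n\geq2$, and fix $m\geq2$. For
$1\leq j\leq n$, let $s_j$ be the involution of $\ZZ_{mn}$ that swaps $p$ and
$p+1$ for every $p\equiv j\pmod n$ and fixes all other points. Put
$W=\langle s_1,\ldots,s_n\rangle$. We need two facts.
\begin{enumerate}
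\item[(W1)] The product $s_1\cdots s_n$ has order at least $m$. Indeed, it sends
$p$ to $p+n$ whenever $p\equiv1\pmod n$.
\item[(W2)] For each $j$, the group $\langle s_i: i\neq j\rangle$ has order at
most $n!$. Indeed, it preserves $\{j+1,\ldots,j+n\}$, and it is faithful on this
set because it commutes with $p\mapsto p+n$.
\end{enumerate}

Now let $Q$ be the group of functions $L\times L\to W$ under pointwise
multiplication. For $a,b\in L$, set
\[
e_{\alpha,\beta}(a,b)=
\begin{cases}
s_j&\text{if $\alpha^a$ and $\beta^b$ both lie in $B_j$,}\\
1&\text{if $\alpha^a$ and $\beta^b$ lie in different blocks,}
\end{cases}
\]
and define automorphisms of $Q$ by $x^\top(a,b)=x(b,a)$ and
$x^\ell(a,b)=x(a,\ell b)$. Then \eqref{units} holds, $e_{\alpha,\beta}^2=1$, and
$e_{\alpha,\beta}$ depends only on the blocks containing $\alpha$ and $\beta$.
Let $\Sigma$ have vertex set $\{0,1\}\times\Omega\times Q$ and edges
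\begin{equation}\label{edge2}
(0,\alpha,x)\sim(1,\beta,xe_{\alpha,\beta}).
\end{equation}
Define $g_\ell$ as before, and let
$f_t\colon(i,\alpha,x)\mapsto(1-i,\alpha,tx^\top)$.

Lemma~\ref{Sigma} remains true. Part (1) is again immediate. For (2), choose
$\omega_j\in B_j$ for each $j$. By (1), every component contains a vertex
$(0,\omega_1,x)$. From there, step to the neighbours labelled
$\omega_1,\omega_2,\omega_2,\ldots,\omega_n,\omega_n,\omega_1$ in turn. This
leads to $(0,\omega_1,xz)$, where $z$ does not depend on $x$ and
$z(1,1)=s_1\cdots s_n$. By (W1), $z$ has order at least $m$. For (3), the maps
$f_t$ and $g_\ell$ send \eqref{edge2} to
\[
(1,\alpha,tx^\top)\sim(0,\beta,tx^\top e_{\beta,\alpha})
\quad\text{and}\quad
(0,\alpha,x^\ell)\sim(1,\beta^\ell,x^\ell e_{\alpha,\beta^\ell}),
\]
the first being an edge because $e_{\beta,\alpha}^2=1$.

Take $v=(0,\omega,1)$ with $\omega\in B$, and define $A$, $\Gamma$ and $G$ as in
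Section~\ref{ProofMain}. The proof of Claim~\ref{Pair} applies word for word, so
$(\Gamma,G)$ is a locally-$L$ pair with $|V\Gamma|\geq m$.

\[\textbf{Phase II: Automorphisms of bounded support}\]

Delete from $\Gamma$ all vertices on side $0$ with label in $B$, among them $v$.
Call the components of the remaining graph \emph{pieces}. Each piece meets side
$1$, and its intersection with side $0$ is a union of bubbles.

\begin{claim}\label{Pieces}
Each piece has at most $K=2|\Omega|(n!)^{|L|^2}$ vertices.
\end{claim}

\begin{proof}
The third coordinates of the vertices in a piece lie in one coset of
$R=\langle e_{\alpha,\beta}:\alpha\in\Omega\setminus B,\ \beta\in\Omega\rangle$.
Fix $a,b\in L$ and write $B^a=B_j$. At $(a,b)$, each generator of $R$ takes the
value $1$ or $s_i$ with $i\neq j$. By (W2), $|R|\leq(n!)^{|L|^2}$.
\end{proof}

Choose $1\neq r\in N_{(B)}$. For a piece $U$, let $h_U$ send each vertex
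$(0,\alpha,x)$ of $U$ to $(0,\alpha^r,x)$ and fix all other vertices of $\Sigma$.
As $r\in N$, this permutation preserves every bubble, so it is an automorphism.
If $u\in U$ is on side $1$, then each neighbour of $u$ either lies in $U$ or has
its label in $B$, where $r$ is trivial. Hence $h_U$ acts as $r$ around $u$.
Around every other vertex it acts as the identity. Thus $h_U$ is a nonidentity
element of $A_v$ supported in $U$.

The pieces are disjoint and cover the $|V\Gamma|/2$ vertices of $\Gamma$ on side
$1$. By Claim~\ref{Pieces}, $|G_v|\geq2^{|V\Gamma|/(2K)}$. Since $K$ does not
depend on $m$, (b) follows.

\[\textbf{Phase III: The converse}\]

Assume that (a) fails. The orbits of an intransitive normal subgroup of $L$ form
a system of proper blocks, so every such subgroup is faithful on each of its
orbits. Let $(\Gamma,G)$ be any locally-$L$ pair, let $v\in V\Gamma$ and put
$\nu=|V\Gamma|$. We show that
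\begin{equation}\label{upper}
|G|\leq\nu^{3\nu^{3/4}}
\end{equation}
once $\nu$ is large in terms of $|\Omega|$, which rules out (b). The first step
is a variant of the standard normal quotient argument (compare \cite{Praeger}).

\begin{claim}\label{Kernel}
If $\Delta$ is a block of $G$ with $|\Delta|\leq\nu/3$, then the kernel $M$ of
$G$ on the translates of $\Delta$ has order at most $(|\Delta|!)^2$.
\end{claim}

\begin{proof}
For each vertex $u$, the group $M_u^{\Gamma(u)}$ is normal in $G_u^{\Gamma(u)}$.
If it were transitive for one $u$, and hence for all, then vertices with a common
neighbour would lie in the same $M$-orbit, and $M$ would have at most two orbits.
But $M$ has at least three. So $M_u^{\Gamma(u)}$ is intransitive, and thus
faithful on each of its orbits.

Let $u$ and $w$ be adjacent, and suppose that $g\in M$ fixes $u^M\cup w^M$
pointwise. For $h\in M$, the element $g$ fixes $u^h$ and every vertex in the
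$M_{u^h}$-orbit of $w^h$, so it fixes $\Gamma(u^h)$ pointwise. Therefore $g$
fixes $y^M$ pointwise for every $y\in\Gamma(u)$, and we may repeat the argument
with $(y,u)$ in place of $(u,w)$. By connectivity, $g=1$. So $M$ is faithful on
$u^M\cup w^M$, and each of these orbits has size at most $|\Delta|$.
\end{proof}

Put $\theta=\nu^{1/4}$, and assume $\theta\geq3$. If $G$ has a block $\Delta$
with $\theta\leq|\Delta|\leq\nu/\theta$, then Claim~\ref{Kernel} gives
$|G|\leq(|\Delta|!)^2\,(\nu/|\Delta|)!$, and \eqref{upper} follows.

Otherwise, a maximal chain of blocks from $\{v\}$ to $V\Gamma$ has consecutive
terms $\Delta\subset\Delta'$ with $|\Delta|<\theta$ and $|\Delta'|>\nu/\theta$.
The setwise stabiliser of $\Delta'$ induces a primitive group $P$ on the
$q=|\Delta'|/|\Delta|>\sqrt\nu$ translates of $\Delta$ inside $\Delta'$.

Suppose that $P\geq\AltGrp_q$. Then $(q-1)!/2$ divides the order $|\Delta||G_v|$
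of the setwise stabiliser of $\Delta$. Bertrand's postulate gives a prime $p$
with $(q-1)/2<p\leq q-1$. For large $\nu$ we have $p>\max\{\theta,|\Omega|\}$, so
$G_v$ contains an element of order $p$. As $p$ exceeds the valency, this element
fixes all neighbours of each vertex that it fixes. It is then trivial by
connectivity, a contradiction.

We can now apply a theorem of Mar\'oti \cite[Corollary 1.1]{Maroti}, which relies
on the classification of finite simple groups: a primitive group of degree $q$
not containing $\AltGrp_q$ has order less than $50q^{\sqrt q}$. The group induced
by $G$ on the translates of $\Delta$ embeds in $P\wr\SymGrp_d$, where
$d=\nu/|\Delta'|<\theta$. With Claim~\ref{Kernel}, this gives
\[
|G|\leq(|\Delta|!)^2\,d!\,|P|^d
\leq\nu^{3\theta}\bigl(50\nu^{\sqrt\nu}\bigr)^{\theta},
\]
and \eqref{upper} again follows for large $\nu$. This proves
Theorem~\ref{Char}.\qed

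\end{document}
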